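\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{thm-restate}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{tikz}
\usepackage{cleveref}
\usepackage{fullpage}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Top}{top}

\begin{document}
\title{A superlinear lower bound for the on-line dimension of a growing DAG}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The reachability order of a directed acyclic graph (DAG) of width $k$ is the intersection of $k$ topological orders. Suppose instead that the DAG grows by one sink at a time, and that each new vertex must be inserted into the orders for good. The number $d(k)$ of orders needed then is the \emph{on-line dimension of up-growing orders}. Felsner proved in 1997 that $d(k)\le\binom{k+1}{2}$, and recast the problem as an \emph{adaptive} chain covering game. The known lower bounds are linear, leaving open whether $O(k)$ orders are enough. We show that they are not: $d(3k)\ge\frac72 d(k)$, and hence $d(k)=\Omega(k^{1.14})$. Our adversary plays at the largest \emph{frontier antichain}, with blocks of vertices that tie up their colors forever. By anchoring colors at frontier antichains we also obtain $d(k)\le\binom{k}{2}+O(\sqrt{k})$, and show that adaptive covering needs strictly fewer chains than irrevocable partitioning for every $k\ge2$. The exact exponent of growth remains open.
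\end{abstract}

\section{Introduction}

A \emph{realizer} of a directed acyclic graph (DAG) is a family of topological orders such that $u$ reaches $v$ exactly when $u$ precedes $v$ in all of them. The smallest size of a realizer is the \emph{dimension}, and Dilworth's theorem implies that it is at most the width~\cite{dilworth1950,trotter1992}. In the on-line version of the problem the vertices arrive one by one. Each must be inserted into all the orders at once, and earlier vertices are never reordered. For arbitrary arrivals, no bounded number of orders suffices even at width three~\cite{kmt1984}. We consider \emph{up-growing} inputs, in which every vertex is a sink when it arrives. Let $d(k)$ be the least number of orders with which a realizer can be maintained on all such inputs of width at most $k$.

This quantity has a direct meaning in distributed computing, where the events of a computation are observed in a topological order and are given vector timestamps~\cite{charronbost1991,agarwal2007}. Timestamps should never change, and causality should coincide with coordinatewise comparison. Sorting by each coordinate, with ties broken by arrival time, turns such timestamps into an on-line realizer. Thus $d(k)$ coordinates are necessary for computations of width $k$, even for an observer who sees the entire history.

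Felsner~\cite{felsner1997} proved that up-growing orders of width $k$ can be partitioned on-line into $\binom{k+1}{2}$ chains, and that this is optimal. It follows that $d(k)\le\binom{k+1}{2}$. To study $d(k)$ he introduced \emph{adaptive} chain covering, in which a vertex may join several chains and later leave all but one of them. Bosek and Micek~\cite{bosekmicek2006} record his hypothesis that this freedom saves chains, and support it on a restricted class of orders. Kozik and Matecki~\cite{kozik2014} study the analogous model for bipartite matching, and note that it is still open whether adaptivity helps for chains. From below, the best bound we know of is $(2-o(1))k$ (see the survey~\cite{survey2012}).

The known bounds therefore allowed both extremes: adaptivity might save nothing, or it might bring the on-line dimension within a constant factor of the width. We rule out both. Our main result is that the on-line dimension exceeds the width by a polynomial factor.

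\begin{restatable}{theorem}{lowerbound}
\label{thm:lower}
For every $k\ge1$ we have $d(3k)\ge\frac72\,d(k)$. Consequently, $d(k)>\frac27\,k^{\alpha}$, where $\alpha=\log_3\frac72>1.14$.
\end{restatable}

The second result confirms Felsner's hypothesis in its literal form.

\begin{restatable}{theorem}{upperbound}
\label{thm:upper}
If $t\ge1$ and $t(t+3)/2\le k$, then $d(k)\le\binom{k+1}{2}-\binom{t+1}{2}$. In particular, $d(k)<\binom{k+1}{2}$ for every $k\ge2$, and $d(k)\le\binom{k}{2}+O(\sqrt{k})$.
\end{restatable}

The saving in \Cref{thm:upper} is only a lower-order term. We do not decide whether $d(k)=o(k^2)$.

\paragraph{Approach.}
We use the terminology of C\'aceres, Cairo, Mumey, Rizzi and Tomescu~\cite{caceres2021}, who compute the width of a DAG in parameterized linear time. They sweep the vertices in topological order and summarize the past by its \emph{frontier antichains}, those that cannot be pushed further to the right. In our setting the largest frontier antichain serves both players (\Cref{sec:frontier}). It tells the adversary which vertices may come next, and it tells the algorithm where to keep its chains. \Cref{sec:colors} translates realizers into adaptive chain covers, whose chains we regard as colors. In \Cref{sec:maintaining} we let each color ride on a frontier antichain. A vertex lying beyond that antichain can borrow all the colors below it, and choose among them when the sweep catches up. This proves \Cref{thm:upper}.

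For \Cref{thm:lower}, one could first try Felsner's adversary, which puts a vertex above two chains and punishes whichever color is chosen. This fails, because an adaptive algorithm takes both. One can instead make two incomparable vertices compete for the colors of a common predecessor, as tasks compete for a server in~\cite{kozik2014}, but this gains only a constant factor. One would then like to amplify the gain by the standard device of replacing each vertex with a copy of the game at a smaller width $s$. For this, each copy must consume $d(s)$ colors \emph{permanently}. The obstacle is that an algorithm with many colors at hand may play a copy in several ways at once, keep the cheapest in hindsight, and reuse the other colors elsewhere.

In \Cref{sec:blocks} we remove the obstacle by an argument that resembles a feature of the sweep in~\cite{caceres2021}. That sweep carries \emph{all} candidates, which is possible because their number does not depend on the number of vertices and a discarded candidate never returns. Our candidates are the sets of fewer than $d(s)$ colors to which the algorithm might retreat. The adversary eliminates them one after another by a diagonal argument, at no cost in width (\Cref{lem:block}). In \Cref{sec:lower} we play the competition with the resulting \emph{blocks} in place of vertices, and repeat it until the contested block has almost no colors to spare.

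\paragraph{Notation and preliminaries.}
We identify a DAG with its reachability order $P$. We write $u\le v$ if $u$ reaches $v$, and say that $v$ is \emph{above} $u$ if $u<v$. Thus a sink is a maximal vertex, and $P+v$ denotes $P$ with a new maximal vertex $v$. A \emph{chain} is a set of pairwise comparable vertices, and an \emph{antichain} is a set of pairwise incomparable ones. The \emph{width} is the largest size of an antichain. By Dilworth's theorem~\cite{dilworth1950}, an order of width $k$ has a partition into $k$ chains. Every antichain of size $k$ has exactly one vertex on each of these chains. A \emph{down-set} contains all vertices below any of its members, and ${\uparrow}u=\{v : u\le v\}$.

\section{Frontier antichains}
\label{sec:frontier}

We first recall a notion used in the proofs of both bounds. It also appears in~\cite{bosek2008}, under the name of \emph{high} antichains.

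\begin{definition}[Domination and frontier antichains~\cite{caceres2021}]
An antichain $B$ \emph{dominates} an antichain $A$ if $|A|=|B|$ and for every $b\in B$ there is an $a\in A$ with $a\le b$. A \emph{frontier antichain} is an antichain dominated only by itself.
\end{definition}

We need only the largest frontier antichain, but we will track it in several orders. The next two lemmas are known~\cite{dilworth1960,caceres2021}, and we include their short proofs.

\begin{lemma}
\label{lem:top}
An order $P$ of width $k$ has exactly one frontier antichain of size $k$, denoted $\Top(P)$. For every partition of $P$ into $k$ chains and every antichain $B$ of size $k$, the vertex of $B$ on each chain is at or below the vertex of $\Top(P)$ on that chain.
\end{lemma}
\begin{proof}
Fix a partition into $k$ chains, and index the vertices of antichains of size $k$ by their chains. Given two such antichains $A$ and $B$, let $m_i=\max(a_i,b_i)$. If $m_i<m_j$ and, say, $m_j=b_j$, then $b_i\le m_i<b_j$, which is impossible. So the $m_i$ form an antichain.

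Combining all antichains of size $k$ in this way gives an antichain $T$ with $b_i\le t_i$ for all $B$ and all $i$. As $T$ dominates every $B$, no other antichain of size $k$ is frontier. If $B$ dominates $T$, then for each $i$ there is a $j$ with $t_j\le b_i\le t_i$. This forces $j=i$ and $b_i=t_i$. Hence $T$ is the unique frontier antichain of size $k$, and in particular it does not depend on the partition.
\qed\end{proof}

\begin{lemma}
\label{lem:extend}
Let $P$ have width $k$.
\begin{enumerate}
\item $P+v$ has width $k$ if and only if $v$ is above a vertex of $\Top(P)$.
\item If $P+v$ has width $k$ and $v$ lies in an antichain of size $k$, then $v\in\Top(P+v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ is above no vertex of $\Top(P)$, then $\Top(P)\cup\{v\}$ is an antichain of size $k+1$. Conversely, let $B\cup\{v\}$ be an antichain of size $k+1$. By \Cref{lem:top}, each vertex of $\Top(P)$ is at or above a vertex of $B$, so $v$ is above none of them. For the second claim, \Cref{lem:top} puts $v$ at or below a vertex of $\Top(P+v)$, and $v$ is maximal.
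\qed\end{proof}

\section{From realizers to colors}
\label{sec:colors}

\begin{definition}[Adaptive game~\cite{felsner1997}]
The game $\Gamma(k,N)$ is played by Spoiler and Algorithm with $N$ colors. In each move, Spoiler adds a maximal vertex $v$, keeping the width at most $k$. Algorithm then gives $v$ a set of colors, and may delete colors from the sets of earlier vertices. Algorithm loses if, after its reply, some vertex has no color or two incomparable vertices share a color. We denote by $a(k)$ the least $N$ for which Algorithm can avoid losing forever.
\end{definition}

An irrevocable chain partition is a valid play, so $a(k)$ is finite by~\cite{felsner1997}. It is nondecreasing in $k$, and $a(1)=1$. If $N<a(k)$, then Spoiler has a strategy that always wins $\Gamma(k,N)$ after finitely many moves. Indeed, otherwise Algorithm could survive by always replying so that Spoiler still has no such strategy.

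The link between this game and dimension is due to Felsner~\cite{felsner1997}. We prove it in the form that we use.

\begin{lemma}
\label{lem:equal}
For every $k\ge1$ we have $d(k)=a(k)$.
\end{lemma}
\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. Say that $u$ is \emph{late} in a topological order $L$ if every vertex after $u$ in $L$ is above $u$.

Given a strategy for $\Gamma(k,N)$, we keep for each color $\gamma$ an order $L_\gamma$ in which all vertices holding $\gamma$ are late. If the new vertex $v$ receives $\gamma$, we put it last in $L_\gamma$. The other vertices still holding $\gamma$ are below $v$, so they stay late. Otherwise, we put $v$ right after the last vertex $p$ of $L_\gamma$ that is below $v$, or first if there is none. A late vertex $u$ preceding $v$ then satisfies $u\le p<v$, so it stays late. Since every vertex has a color, two incomparable vertices appear in both relative orders. Hence $d(k)\le a(k)$.

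Conversely, given a strategy that maintains a realizer $L_1,\dots,L_N$, let $u$ hold color $\gamma$ whenever $u$ is late in $L_\gamma$. These sets only shrink, and vertices sharing a color are comparable. It remains to show that each $u$ is late in some order.

Suppose first that ${\uparrow}u$ has width less than $k$. A vertex $v$ above exactly the vertices outside ${\uparrow}u$ would be a legal next input. The strategy would have to put $v$ before $u$ in some $L_\gamma$. So all vertices outside ${\uparrow}u$ precede $u$ in $L_\gamma$, and $u$ is late there.

Suppose now that ${\uparrow}u$ has width $k$. At the last moment when its width was smaller, $u$ was late in some $L_\gamma$. The next vertex increased that width, so it is above $u$. Every later vertex is above a vertex of an antichain of size $k$ in ${\uparrow}u$, and hence also above $u$. Thus $u$ is still late in $L_\gamma$.
\qed\end{proof}

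\section{Maintaining colors on frontier antichains}
\label{sec:maintaining}

We split the input into levels, following Kierstead~\cite{kierstead1981}. Add an antichain of dummy vertices $z_1,\dots,z_k$ below all input vertices. They are never colored, and they make the width exactly $k$. We maintain suborders $Q_1\subseteq\dots\subseteq Q_k$ such that $Q_j$ has width $j$ and $Q_k$ contains all vertices. Initially $Q_j=\{z_1,\dots,z_j\}$.

The \emph{level} of a new vertex $v$ is the least $\ell\ge1$ such that $v$ is above a vertex of $\Top(Q_j)$ for every $j\in\{\ell,\dots,k\}$. We add $v$ to $Q_\ell,\dots,Q_k$. By \Cref{lem:extend}, the level exists and all widths are preserved.

\begin{property}
\label{prop:level}
Right after a vertex $v$ of level $\ell$ is added, $v\in\Top(Q_\ell)$.
\end{property}
\begin{proof}
If $\ell>1$, then $v$ is above no vertex of $\Top(Q_{\ell-1})$, so $\Top(Q_{\ell-1})\cup\{v\}$ is an antichain of size $\ell$ in $Q_\ell$. If $\ell=1$, then $\{v\}$ is such an antichain. Apply the second part of \Cref{lem:extend}.
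\qed\end{proof}

Level $j$ can be colored irrevocably with $j$ colors, which gives Felsner's bound. We show that in the adaptive game the same $j$ colors can serve one more chain for free.

\begin{lemma}
\label{lem:palette}
Suppose that some input vertices of $Q_j$ are declared \emph{guests} when they arrive, and that the guests form a chain. Then Algorithm can color the guests and the vertices of level $j$ with $j$ colors. If there are no guests, each vertex receives a single color and keeps it.
\end{lemma}
\begin{proof}
Call the vertices to be colored \emph{clients}. We keep a bijection from the $j$ colors to $\Top(Q_j)$, and call the image of a color its \emph{anchor}. A client is \emph{open} if it is above some anchor, and \emph{closed} otherwise. We maintain three invariants.
\begin{enumerate}
\item Each open client is a guest, and it holds exactly the colors whose anchors are strictly below it.
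\item Each closed client holds exactly one color, and it is at or below the anchor of that color.
\item The closed clients holding any one color form a chain.
\end{enumerate}
Under these invariants every client has a color. The open holders of a color form a chain above its anchor, and the closed holders form a chain at or below it. So the coloring is valid.

Let a vertex $v$ enter $Q_j$. If $v$ is a client, give it provisionally the colors whose anchors are below it. There is at least one, by the definition of levels. Only the set that $v$ holds at the end of the update is announced. Call a client \emph{pending} if it is $v$ or was open before.

Partition the new $Q_j$ into $j$ chains. Each chain contains one old anchor $x$ and one vertex $x'$ of the new $\Top(Q_j)$, and $x\le x'$ by \Cref{lem:top}. Move the anchor from $x$ to $x'$. Clients that were closed remain closed and still satisfy the second invariant.

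Consider a pending client $u$. If $u$ is open now, it keeps the colors whose new anchors are strictly below it. It held all of them, because anchors only move up. Moreover, $u$ is a guest, since a vertex of level $j$ is closed on arrival by \Cref{prop:level}.

If $u$ is closed now, let $x$ and $x'$ be the old and the new anchor on its chain. Since $u$ is above some old anchor and the old anchors form an antichain, $u\le x$ is impossible. Hence $x<u\le x'$. So $u$ holds the color of its chain, and it keeps only this color. The clients that become closed with this color lie on one chain above $x$, while its earlier closed holders are at or below $x$. The invariants are restored.
\qed\end{proof}

\upperbound*
\begin{proof}
Let $m=\binom{t+1}{2}$, so that $t+m\le k$. Algorithm simulates \Cref{lem:palette} without guests for $j=1,\dots,t$. This spends no real colors, and it partitions the vertices of level at most $t$ irrevocably into $m$ chains $V_1,\dots,V_m$. These vertices belong to $Q_j$ for all $j>t$.

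For each $j\in\{t+1,\dots,k\}$, Algorithm runs \Cref{lem:palette} with its own $j$ real colors. The guests are the vertices of $V_{j-t}$ if $j\le t+m$, and there are none otherwise. Every input vertex is now colored, and $\binom{k+1}{2}-m$ colors are used. The first claim follows from \Cref{lem:equal}.

The choice $t=1$ is allowed for all $k\ge2$. For the largest allowed $t$ we have $t\le\sqrt{2k}$ and $m+2(t+1)=(t+1)(t+4)/2>k$. Hence $d(k)<\binom{k}{2}+2\sqrt{2k}+2$.
\qed\end{proof}

\section{Blocks that keep their colors}
\label{sec:blocks}

We turn to Spoiler. For a set $B$ of vertices, let $\col(B)$ be the set of colors currently held by at least one vertex of $B$. Once all vertices of $B$ have been presented, $\col(B)$ can only shrink. The next lemma says that Spoiler can limit this shrinking, however many colors Algorithm has. It concerns only the width of the new vertices; the width of the whole order is checked in \Cref{sec:lower}.

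\begin{lemma}[Blocks]
\label{lem:block}
Suppose that Algorithm plays with finitely many colors and never loses. Let $s\ge1$, and let $D$ be a down-set of the current order. Spoiler can present a finite set $B$ of new vertices such that:
\begin{enumerate}
\item among the old vertices, each vertex of $B$ is above exactly those in $D$;
\item $B$ has width at most $s$;
\item $|\col(B)|\ge a(s)$ at all times after $B$ is complete.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_1,\dots,T_r$ be all the sets of fewer than $a(s)$ colors. Spoiler presents $B$ as a sequence of $r$ \emph{epochs} $E_1,\dots,E_r$. Each vertex of $E_i$ is put above $D$ and above all of $E_1,\dots,E_{i-1}$.

Inside $E_i$, Spoiler follows a winning strategy for $\Gamma(s,|T_i|)$. To consult it, Spoiler looks only at the vertices of $E_i$ and at the colors in $T_i$. In this restricted view, color sets only shrink and incomparable vertices share no color. So after finitely many moves Spoiler wins the restricted game, necessarily because some vertex $v_i\in E_i$ holds no color of $T_i$. The epoch ends at this moment. Since $v_i$ cannot gain colors, it never holds a color of $T_i$ again.

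Every antichain of $B$ lies within one epoch, so $B$ has width at most $s$. Suppose that $|\col(B)|<a(s)$ at some later time. Then $\col(B)=T_i$ for some $i$. The colors of $v_i$ all belong to $\col(B)$, and none belongs to $T_i$. So $v_i$ has no color, a contradiction.
\qed\end{proof}

We call such a set $B$ an \emph{$s$-block}. To build it \emph{on} some earlier blocks means to take for $D$ their vertices and everything below them. If all vertices are presented in this way, then any two blocks are either completely comparable or completely incomparable. The blocks thus form an up-growing order of their own, the \emph{skeleton}.

\begin{property}
\label{prop:skeleton}
If a skeleton of $s$-blocks has width at most $3$, then the whole order has width at most $3s$, also while its last block is being built. Incomparable blocks have disjoint sets of colors.
\end{property}
\begin{proof}
The blocks met by an antichain are pairwise incomparable, and each contributes at most $s$ vertices. The second claim holds because incomparable vertices share no color.
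\qed\end{proof}

\section{A superlinear lower bound}
\label{sec:lower}

Spoiler's strategy is given in \Cref{alg:spoiler}. Each round starts from three blocks, a \emph{hub} $H$ and two \emph{leaves} $C_1,C_2$. Two new blocks compete for the colors of the hub, and a third is then built on the leaf of the loser (\Cref{fig:round}).

\begin{algorithm}[t]
\DontPrintSemicolon
build three pairwise incomparable $s$-blocks $H,C_1,C_2$\;
\While{\texttt{true}}{
  build an $s$-block $Y_1$ on $H$ and $C_1$\;
  build an $s$-block $Y_2$ on $H$ and $C_2$\;
  choose $i\in\{1,2\}$ minimizing $|\col(Y_i)\cap\col(H)|$\;
  build an $s$-block $Z$ on $C_i$\;
  $(H,C_1,C_2)\gets(Z,Y_1,Y_2)$\tcp*[r]{the new largest frontier antichain}
}
\caption{\label{alg:spoiler}Spoiler's strategy at width $3s$. Every block is built by \Cref{lem:block}. One iteration of the loop is a \emph{round}.}
\end{algorithm}

\begin{figure}[t]
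\centering
\begin{tikzpicture}[every node/.style={draw,rounded corners,minimum width=9mm,minimum height=6mm}]
\node (c1) at (0,0) {$C_1$};
\node (h) at (2,0) {$H$};
\node (c2) at (4,0) {$C_2$};
\node (z) at (-1,1.3) {$Z$};
\node (y1) at (1,1.3) {$Y_1$};
\node (y2) at (3,1.3) {$Y_2$};
\draw[->] (c1)--(y1);
\draw[->] (h)--(y1);
\draw[->] (h)--(y2);
\draw[->] (c2)--(y2);
\draw[->,dashed] (c1)--(z);
\end{tikzpicture}
\caption{One round in the skeleton, with $i=1$. The largest frontier antichain stays at $\{H,C_1,C_2\}$ until $Z$ is added, so Spoiler can pick the leaf after seeing the colors of $Y_1$ and $Y_2$. The block $Z$ can use no color that remains on $H$, $Y_1$ or $C_2$.}
\label{fig:round}
\end{figure}

\begin{lemma}
\label{lem:legal}
In \Cref{alg:spoiler} the skeleton always has width at most $3$. At the start of each round, $H,C_1,C_2$ are three distinct maximal blocks.
\end{lemma}
\begin{proof}
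Both claims hold when the first round starts. Suppose they hold at the start of some round, and let $A=\{H,C_1,C_2\}$. Until $Z$ is added, an antichain dominating $A$ must lie in $A\cup\{Y_1,Y_2\}$. The only antichain of size $3$ in this set is $A$, so $A$ remains a frontier antichain. Each of $Y_1$, $Y_2$ and $Z$ is above a member of $A$. By \Cref{lem:top,lem:extend}, applied to the skeleton three times, the width stays $3$. At the end of the round no block is above $Z$, $Y_1$ or $Y_2$.
\qed\end{proof}

The next lemma shows that a hub with few colors produces a next hub with few colors.

\begin{lemma}
\label{lem:round}
Suppose that Algorithm plays against \Cref{alg:spoiler} with $N$ colors and never loses. Let $h_r$ be the value of $|\col(H)|$ at the start of round $r$. Then
\[
a(s)\;\le\;h_{r+1}\;\le\;N-3a(s)+\frac{h_r}{2}.
\]
\end{lemma}
\begin{proof}
The first inequality is \Cref{lem:block}. For the second, consider round $r$. The blocks $Y_1$ and $Y_2$ are incomparable, so their color sets are disjoint. When $i$ is chosen we therefore have $|\col(Y_i)\cap\col(H)|\le h_r/2$. Both blocks are complete by then, so this remains true.

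Now take the moment when $Z$ is complete, and let $j=3-i$. By \Cref{lem:block},
\[
|\col(H)\cup\col(Y_i)|\ge 2a(s)-\frac{h_r}{2}
\qquad\text{and}\qquad
|\col(C_j)|\ge a(s).
\]
The block $C_j$ is incomparable to $H$ and to $Y_i$, and $Z$ is incomparable to all three. Hence $\col(Z)$, $\col(C_j)$ and $\col(H)\cup\col(Y_i)$ are pairwise disjoint. Their sizes add up to at most $N$, and $|\col(Z)|=h_{r+1}$.
\qed\end{proof}

It remains to look at the round in which the hub is poorest.

\lowerbound*
\begin{proof}
Let $N=a(3k)$, and let Algorithm follow a strategy that never loses $\Gamma(3k,N)$. Spoiler plays \Cref{alg:spoiler} with $s=k$, which is legal by \Cref{lem:legal} and \Cref{prop:skeleton}. Every round ends after finitely many moves, so we obtain an infinite sequence of integers $h_1,h_2,\ldots$, all at least $a(k)$. Choose $r$ with $h_r$ minimum. By \Cref{lem:round},
\[
h_r\le h_{r+1}\le N-3a(k)+\frac{h_r}{2},
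\]
and so $N\ge3a(k)+h_r/2\ge\frac72\,a(k)$. \Cref{lem:equal} now gives $d(3k)\ge\frac72\,d(k)$.

For the second claim, let $3^q\le k<3^{q+1}$. Since $d$ is nondecreasing and $d(1)=1$,
\[
d(k)\ge\Bigl(\frac72\Bigr)^{q}=\frac27\,\bigl(3^{q+1}\bigr)^{\alpha}>\frac27\,k^{\alpha}.
\]
\qed\end{proof}

The gap in \Cref{thm:lower} is not caused by inputs of large off-line dimension.

\begin{remark}
The lower bound for the adaptive game holds even if Spoiler may only present orders of dimension at most $3$. We use two standard facts~\cite{trotter1992}: dimension is at most width, and replacing the vertices of an order of dimension at most $3$ by orders of dimension at most $3$ preserves this bound. A block is a chain with epochs substituted for its vertices, and the skeleton has width $3$. So \Cref{sec:blocks,sec:lower} apply unchanged to the value of the restricted game. Passing from a realizer to colors in \Cref{lem:equal} uses one hypothetical extra vertex, and one vertex raises the dimension by at most one~\cite{trotter1992}. Hence more than $\frac27k^{\alpha}$ orders are needed on-line even for inputs that have a realizer of size $4$.
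\end{remark}

We close with what the two theorems leave undecided.

\begin{remark}
Together they give $d(2)=2$ and $4\le d(3)\le5$. In general they place $d(k)$ between $\Omega(k^{1.14})$ and $\binom{k}{2}+O(\sqrt{k})$. We do not know whether $d(k)=O(k^{2-\varepsilon})$ for some $\varepsilon>0$, nor whether the constant $\frac12$ in the leading term of the upper bound can be lowered.
\end{remark}

\end{document}
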